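# A short proof that buyer-offering with a reserve obtains 3/4 of the optimal welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobzinski and Shaulker proved that, in bilateral trade with independent values, the buyer-offering mechanism with a suitable reserve price obtains a 0.746 fraction of the optimal welfare. Their proof rests on a numerically constructed linear program. We give a short, self-contained proof with the constant 3/4. It uses one explicit random reserve and one inequality, and every step can be checked by hand.

## 1. Introduction

### The model

A seller owns an item and values it at $S$. A buyer values it at $B$. The values are independent and nonnegative, with finite means. Let $F(s)=\Pr[S\le s]$ and $\mu=\mathbb E S$.

The *buyer-offering mechanism with reserve $r$* works as follows.

- A buyer with value $v<r$ does not trade.
- A buyer with value $v\ge r$ offers a price $p\in[r,v]$ that maximizes the expected profit $(v-p)F(p)$.
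- The seller accepts if and only if $S\le p$.

An optimal offer exists because $F$ is upper semicontinuous. Ties between optimal offers may be broken by any measurable rule.

Welfare is the value of the final owner of the item. Let $W_r(v)$ be the expected welfare of the mechanism when $B=v$. The optimal expected welfare when $B=v$ is

$$
H(v)=\mathbb E\max(v,S)=\mu+\int_0^v F(s)\,ds .
$$

### Previous results

Myerson and Satterthwaite [MS83] showed that the optimal welfare $\mathbb E H(B)$ is in general unattainable by incentive-compatible, individually rational, budget-balanced mechanisms. Blumrosen and Dobzinski [BD21] showed that a fixed price obtains a $1-1/e$ fraction of it. Cai and Wu [CW23] and Liu, Ren and Wang [LRW23] placed the best fixed-price guarantee between 0.72 and 0.7381. It is now known to be $0.738024\ldots$ [JGC26, LSD+26].

Buyer-offering without a reserve guarantees $1-1/e$ [DS24]. Dobzinski and Shaulker [DS26] were the first to beat fixed prices. Their main theorem states that, for every pair of distributions, some reserve obtains a **0.746** fraction of the optimal welfare. A recent preprint [IWB26] raises this constant to 0.775, the best value I know of.

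### What is new

The contribution of this paper is a simpler proof of the main theorem of [DS26], in the following slightly stronger form.

**Theorem.** *Suppose $\mu>0$. Draw $y$ from $[1/4,\,e/4]$ with density $1/y$, and let the reserve $r$ be the solution of*

$$
H(r)=\frac{\mu}{1-y}.
$$

*If $\mu=0$, let $r=0$. Then*

$$
\mathbb E_r\,W_r(v)\ \ge\ \tfrac34\,H(v)\qquad\text{for every } v\ge0 .
$$

*Consequently, for every pair of distributions, some deterministic reserve $r$ satisfies*

$$
\mathbb E\,W_r(B)\ \ge\ \tfrac34\,\mathbb E\max(B,S).
$$

The function $H$ is continuous, convex, nondecreasing and unbounded, with $H(0)=\mu$. It therefore takes each value above $\mu$ exactly once, so the reserve is well defined.

The proof in [DS26] has four components:

1. a Tradeoff Lemma, proved by passing to a worst-case seller and analyzing a constrained two-variable optimization problem;
2. a Neighborhood Lemma comparing nearby reserves;
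3. nineteen numerical minimizations and a $19\times20$ matrix of bounds;
4. a linear program with a numerical dual certificate.

Here the first component is reduced to the lemma of Section 2. The other three are replaced by two tangent-line estimates. The proof invokes no earlier result, and it covers atoms and unbounded supports with no extra argument.

The constant 3/4 does not reach the 0.775 of [IWB26]. I had access only to excerpts from the introduction of that preprint, so the detailed comparison above is with [DS26].

Three ideas are borrowed. Indexing reserves by the no-trade ratio $\mu/H(r)$ is due to [DS26]. Bounding $F$ by the buyer's equal-profit curve comes from [DS24, DS26]. The density $1/y$ comes from the random-quantile mechanism of [BD21], where it is placed on the seller's quantiles in $[1/e,1]$.

## 2. One inequality

**Lemma.** *Let $v\ge r$ and $H(r)>\mu$. Then $W=W_r(v)$ satisfies $W\ge H(r)$ and*

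$$
H(v)-W\ \le\ \bigl(W-H(r)\bigr)\,\ln\frac{H(v)}{W-\mu}.
$$

*Proof.* Let $p$ be the buyer's offer, $x=F(p)$ the probability of trade, and $u=(v-p)x$ the buyer's expected profit. Then

$$
W=vx+\mathbb E\bigl[S\,\mathbf 1_{S>p}\bigr]=H(p)+u .
$$

Since $p\ge r$, and since $W-\mu=\mathbb E[(v-S)\mathbf 1_{S\le p}]\le vx$, we have

$$
0\le u\le W-H(r)
\qquad\text{and}\qquad
0<W-\mu\le x\,H(v).
$$

It therefore suffices to show that $H(v)-W\le u\ln(1/x)$.

If $p=v$, both sides are zero. Otherwise $u>0$, and the optimality of $p$ gives $F(s)\le u/(v-s)$ for $s\in[p,v)$. Use this bound on $[p,v-u]$, and use $F\le1$ on $[v-u,v]$:

$$
H(v)-W=\int_p^v F(s)\,ds-u\ \le\ \int_p^{v-u}\frac{u}{v-s}\,ds\ =\ u\ln\frac1x .\qquad\blacksquare
$$

## 3. Proof of the theorem

If $\mu=0$, the buyer offers 0 and the seller accepts, which is optimal. So assume $\mu>0$.

Fix $v$ and measure everything in units of $H(v)$:

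$$
a=\frac{\mu}{H(v)},\qquad
\tau=\frac{W_r(v)-\mu}{H(v)},\qquad
g=\frac{H(r)-\mu}{H(v)}=\frac{ay}{1-y}.
$$

Here $a$ is a constant, while $\tau$ and $g$ depend on $y$. We must show that

$$
\mathbb E\,\tau\ \ge\ t,\qquad\text{where } t=\tfrac34-a .
$$

If $y>1-a$, then $r>v$ and $\tau=0$. If $y\le 1-a$, then $r\le v$, and the Lemma gives $\tau\ge g>0$ and

$$
1-a\ \le\ \tau+(\tau-g)\ln\frac1\tau . \tag{1}
$$

### Case 1: $1-a\le e/4$

Substituting $\ln(1/\tau)\le 1/\tau-1$ into (1) gives $g/\tau\le a+g$. Thus $\tau\ge g/(a+g)=y$ whenever $y\le 1-a$. Hence

$$
\mathbb E\,\tau\ \ge\ \int_{1/4}^{\max\{1/4,\;1-a\}} y\,\frac{dy}{y}\ \ge\ \frac34-a=t .
$$

### Case 2: $1-a>e/4$

Now (1) holds for every $y$ in the support. From $e>19/7$ we get

$$
\mathbb E\,y=\frac{e-1}{4}>\frac37
\qquad\text{and}\qquad
\frac37<t<\frac34 .
$$

Put $\ell=\ln(1/t)>0$. We use two elementary estimates, verified below:

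$$
\text{(i)}\quad a\le t\ell,
\qquad\qquad
\text{(ii)}\quad \bigl(t-\tfrac34a\bigr)\ell\le\tfrac14 .
$$

The right side of (1) is concave in $\tau$, since its derivative $\ln(1/\tau)+g/\tau$ is decreasing. Bounding it by its tangent at $t$ gives

$$
1-a\ \le\ t+(t-g)\ell+\Bigl(\ell+\frac gt\Bigr)(\tau-t).
$$

Since $1-a-t=1/4$, estimate (ii) yields

$$
\Bigl(\ell+\frac gt\Bigr)(\tau-t)\ \ge\ \Bigl(g-\frac34a\Bigr)\ell .
$$

Multiply by $(1-y)/\ell$ and use $(1-y)g=ay$:

$$
D(y)\,(\tau-t)\ \ge\ \frac{7a}{4}\Bigl(y-\frac37\Bigr),
\qquad\text{where } D(y)=1-y+\frac{a}{t\ell}\,y .
$$

The function $D$ is positive on $[0,1]$, and it is nonincreasing by (i). So, whichever sign $y-3/7$ has,

$$
\tau-t\ \ge\ \frac{7a}{4}\cdot\frac{y-3/7}{D(y)}\ \ge\ \frac{7a}{4}\cdot\frac{y-3/7}{D(3/7)} .
$$

Since $\mathbb E\,y>3/7$, taking expectations gives $\mathbb E\,\tau\ge t$.

*Verification of (i).* The claim is $t(1+\ln(1/t))\ge 3/4$. The left side increases on $(0,1]$. At $t=3/7$ the claim reads $\ln(7/3)\ge 3/4$, which holds because $(7/3)^4>27>e^3$.

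*Verification of (ii).* Substituting $a=3/4-t$ turns the claim into $28t\le 9+4/\ell$. Now $1/t=e^{\ell}\ge\sqrt e\,(\ell+\frac12)$, so the AM–GM inequality gives

$$
\frac1t\Bigl(9+\frac4\ell\Bigr)
\ \ge\ \sqrt e\,\Bigl(\frac{17}{2}+9\ell+\frac2\ell\Bigr)
\ \ge\ \sqrt e\,\Bigl(\frac{17}{2}+6\sqrt2\Bigr)
\ >\ 1.6487\times16.985\ >\ 28 .
$$

### A deterministic reserve

We have shown that $\mathbb E_r W_r(v)\ge\frac34H(v)$ for every $v$. The distribution of $r$ does not depend on $v$, so averaging over the buyer's value gives

$$
\mathbb E_r\,\mathbb E_B\,W_r(B)\ \ge\ \tfrac34\,\mathbb E\,H(B)=\tfrac34\,\mathbb E\max(B,S).
$$

Some reserve does at least as well as this average. $\blacksquare$

## 4. Remarks

1. **Bounded values.** In [DS26] all values lie in $[0,1]$. The reserve can then be taken in $[0,1]$ too. A reserve above 1 never trades and has welfare $\mu$, and every reserve has welfare at least $\mu$.

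2. **Only the seller's distribution is used.** The random reserve depends on $F$ alone, and its guarantee holds for each buyer value. A deterministic reserve cannot guarantee more than 0.7159 in this sense [DS26]. The dual solution in [DS26] can be read as a lottery over nineteen reserves, and the density $1/y$ is a closed-form replacement for that lottery.

3. **The analysis of this random reserve is tight.** For any seller distribution with $\mu>0$, take $v$ with $H(v)=4\mu/3$. Then $r>v$ almost surely, so the expected welfare is exactly $\mu=\frac34H(v)$.
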